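# A short proof of the Forstnerič–Kalaj theorem on harmonic maps conformal at a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič and Kalaj proved that the Riemann map $\Phi$ of a bounded convex domain maximises the derivative among harmonic maps conformal at the origin if and only if $1/\Phi'$ is a polynomial of degree at most two. We give a short elementary proof. If the $N$-th Taylor coefficient of $1/\Phi'$ is nonzero for some $N\ge3$, an explicit variation increases the derivative. This replaces the duality argument and all the boundary-value theory in the original proof. The same argument classifies the unbounded convex domains with this property.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $D\subset\mathbb C$ a domain, and $p\in D$. Call a harmonic map $f:\mathbb D\to D$ *admissible* if $f(0)=p$ and $df_0$ is conformal, that is, $f_{\bar z}(0)=0$ or $f_z(0)=0$. Put
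$$M_D(p)=\sup\{\|df_0\| : f\text{ admissible}\}.$$
The pair $(D,p)$ is *exceptional* if a biholomorphic map $\mathbb D\to D$ attains this supremum.

Forstnerič and Kalaj proved in [3] that discs are exceptional and asked whether there are other examples. In [4, Theorems 1.1 and 1.2] they gave the following classification.

**Theorem 1 (Forstnerič–Kalaj).**

**(a)** *Let $q(z)=1+az+\lambda z^2$ have no zeros on $\overline{\mathbb D}$; equivalently,*
$$|\lambda|<1,\qquad |a-\bar a\lambda|<1-|\lambda|^2. \tag{1}$$
*Let $c>0$, and define $F$ by $F(0)=0$ and $F'=c/q$. Then $F$ maps $\mathbb D$ biholomorphically onto a bounded strongly convex domain $D$, and $M_D(0)=c$. The extremal maps are exactly $F(e^{i\theta}z)$ and $F(e^{i\theta}\bar z)$, $\theta\in\mathbb R$.*

**(b)** *Conversely, let $\Phi$ map $\mathbb D$ biholomorphically onto a bounded convex domain $D$, with $\Phi(0)=0$ and $|\Phi'(0)|=M_D(0)$. Then $\Phi=e^{i\theta}F$ for some $\theta\in\mathbb R$ and some $F$ as in (a).*

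### The known proof

To my knowledge, the proof in [4] is the only previous one. The later paper of Knežević and Mateljević [6] quotes the classification and studies a different question, about round sections of domains in Hilbert spaces.

The harder half is (b), because no smoothness of $\partial D$ is assumed. The proof in [4] has five steps.

1. The theorems of Carathéodory and of F. and M. Riesz show that $\Phi$ has absolutely continuous boundary values and that $\Phi'\in H^1$.
2. The problem is posed in $L^\infty(\partial\mathbb D)$. A separation theorem and a nondegeneracy argument produce Lagrange multipliers $a,\lambda$.
3. The resulting integral inequality is localised to a pointwise support condition.
4. Differentiating almost everywhere shows that $q\Phi'$ has real boundary values.
5. Boundary uniqueness in $H^1$ shows that $q\Phi'$ is constant.

For (a), the proof in [4] uses the Schur–Cohn test, the analytic criterion for convex univalent maps, and Fatou's theorem on boundary values.

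### What is new

Our proof of (b) uses none of these five steps. For each $N\ge3$ we write down a variation that increases the derivative at the rate $|b_N|^2$, where $b_N$ is the $N$-th Taylor coefficient of $1/\Phi'$. The computation takes place on the circle $|z|=3/4$, so the boundary behaviour of $\Phi$ plays no role.

For (a), we integrate $1/q$ and read off univalence and strong convexity from the result. One inequality between continuous functions then gives both the bound and the equality case.

The whole proof uses only Taylor and Laurent expansions, Möbius maps, elementary convexity, and the Poisson integral of a smooth function. It needs no result from the references.

The variation does not require $D$ to be bounded. In Section 5 we therefore extend the classification to all convex domains $D\ne\mathbb C$. We also list the exceptional domains and show that the base point is irrelevant. These statements are not in [4].

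### Sources of ideas

Varying the boundary correspondence of a harmonic map onto a convex domain is an idea of Duren and Schober [2]. Varying a map on an annulus, using a principal part and its reflection, is in the spirit of the interior variations of Schiffer and Goluzin [5, Ch. III]. The averaging of a support inequality in Section 4 is the idea of [3, 4], inspired there by Lempert [7]. For balls, a version with an $L^2$ remainder appears in [6].

## 2. An explicit formula

For $\mu\in\mathbb C\setminus\{0\}$, the correspondence $f\mapsto\mu f$ shows that $M_{\mu D}(0)=|\mu|M_D(0)$. So we may assume $c=1$ in (a) and $\Phi'(0)=1$ in (b).

Write $q(z)=(1-\alpha z)(1-\beta z)$, where $\alpha$ and $\beta$ may vanish. Suppose that $q$ has no zeros in $\mathbb D$, that is, $|\alpha|,|\beta|\le1$. The primitive of $1/q$ vanishing at $0$ is
$$F(z)=\frac{z}{1-\alpha z}\quad(\alpha=\beta),\qquad\quad F(z)=\frac1{\alpha-\beta}\log\frac{1-\beta z}{1-\alpha z}\quad(\alpha\ne\beta). \tag{2}$$
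If $|\alpha|=1$ or $|\beta|=1$, then $F$ is unbounded on $\mathbb D$. Otherwise $F$ is holomorphic near $\overline{\mathbb D}$. It is injective there, being a Möbius map or a multiple of the logarithm of one.

The equivalence stated in (1) is not used below, but it is quickly checked. We have $\bar a\lambda-a=\alpha(1-|\beta|^2)+\beta(1-|\alpha|^2)$, and expanding gives
$$(1-|\lambda|^2)^2-|a-\bar a\lambda|^2=(1-|\alpha|^2)(1-|\beta|^2)\,|1-\alpha\bar\beta|^2 .$$
So $|\alpha|,|\beta|<1$ implies (1). Conversely, (1) forces $|\alpha|$ and $|\beta|$ to lie strictly on the same side of $1$. Since $|\alpha\beta|=|\lambda|<1$, both are less than $1$.

## 3. Proof of (b)

We first note that a holomorphic map of an annulus into $D$ yields admissible maps.

**Lemma 2.** *Let $D$ be a convex domain containing the disc $|w|\le\delta$, where $\delta>0$. If $G(z)=\sum_{n\in\mathbb Z}c_nz^n$ maps the annulus $\frac12<|z|<1$ holomorphically into $D$, then*
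$$|c_1|\le M_D(0)\Bigl(1+\frac{|c_0|+|c_{-1}|}{\delta}\Bigr).$$

*Proof.* Fix $\frac12<r<1$, and let $h$ be the Poisson integral of $e^{it}\mapsto G(re^{it})$. Then $h(\mathbb D)\subset D$ by convexity, and
$$h(0)=c_0,\qquad h_z(0)=rc_1,\qquad h_{\bar z}(0)=c_{-1}/r.$$
Put $s=(|c_0|+|c_{-1}|/r)/\delta$. For $z\in\mathbb D$ the point $-c_0-c_{-1}\bar z/r$ lies in $sD$, and $D+sD=(1+s)D$ by convexity. Hence
$$f(z)=\frac{h(z)-c_0-c_{-1}\bar z/r}{1+s}$$
is admissible, and so $r|c_1|\le(1+s)M_D(0)$. Let $r\to1$. $\square$

**Proposition 3.** *Let $\Phi$ map $\mathbb D$ biholomorphically onto a convex domain $D$, bounded or not. If $\Phi(0)=0$ and $\Phi'(0)=M_D(0)=1$, then $1/\Phi'$ is a polynomial of degree at most two.*

*Proof.* Write $1/\Phi'(z)=\sum_{n\ge0}b_nz^n$ and fix $N\ge3$. Define the Laurent polynomials
$$P(z)=\bar b_N\sum_{n=0}^{N-1}b_nz^{n-N},\qquad v(z)=\overline{P(1/\bar z)}-P(z).$$
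Near $0$ we have $\overline{P(1/\bar z)}=O(z)$ and $P(z)=\bar b_Nz^{-N}/\Phi'(z)-|b_N|^2+O(z)$. So the Laurent series of $zv\Phi'$ in $0<|z|<1$ has the form
$$z\,v(z)\,\Phi'(z)=-\bar b_N\,z^{1-N}+|b_N|^2z+(\text{terms of degree}\ge2). \tag{3}$$
Since $N\ge3$, it has no terms of degree $-1$ or $0$.

The function $v$ is purely imaginary on $|z|=1$. Hence there is $C>0$ with $|\operatorname{Re}v(z)|\le C(1-|z|)$ on the annulus $\frac12<|z|<1$. For $0\le\varepsilon\le1/C$ it follows that $|ze^{\varepsilon v(z)}|\le|z|e^{1-|z|}<1$ there. Thus
$$G_\varepsilon(z)=\Phi\bigl(ze^{\varepsilon v(z)}\bigr)$$
maps the annulus holomorphically into $D$.

Taylor's formula in $\varepsilon$ gives $G_\varepsilon=\Phi+\varepsilon zv\Phi'+O(\varepsilon^2)$, uniformly on $|z|=\frac34$. Computing the Laurent coefficients of $G_\varepsilon$ on this circle and using (3), we get
$$c_{-1}=O(\varepsilon^2),\qquad c_0=O(\varepsilon^2),\qquad c_1=1+\varepsilon|b_N|^2+O(\varepsilon^2).$$
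Lemma 2 now gives $1+\varepsilon|b_N|^2\le1+O(\varepsilon^2)$ as $\varepsilon\downarrow0$. Hence $b_N=0$. $\square$

In the situation of (b), it follows that $q=1/\Phi'$ has the form $1+az+\lambda z^2$. It has no zeros in $\mathbb D$, so $\Phi$ is given by (2). Since $\Phi$ is bounded, $|\alpha|,|\beta|<1$, so $q$ has no zeros on $\overline{\mathbb D}$. This proves (b). $\blacksquare$

## 4. Proof of (a)

Here $|\alpha|,|\beta|<1$. By Section 2, $F$ is holomorphic and injective near $\overline{\mathbb D}$, so it is biholomorphic onto the bounded domain $D=F(\mathbb D)$.

**Strong convexity.** If $\alpha=\beta$, then $D$ is a disc. If $\alpha\ne\beta$, the Möbius map $(1-\beta z)/(1-\alpha z)$ sends $\overline{\mathbb D}$ onto a closed disc not containing $0$. After multiplication by a suitable constant, the interior of this disc is
$$\{\zeta:|\zeta|^2+1<2k\operatorname{Re}\zeta\}$$
for some $k>1$. Putting $\zeta=e^{x+iy}$, we see from (2) that $(\alpha-\beta)D$ is a translate of
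$$\Omega_k=\{x+iy:\ |y|<\pi/2,\ \cosh x<k\cos y\}.$$
The defining function $\log\cosh x-\log\cos y-\log k$ of $\Omega_k$ has Hessian $\operatorname{diag}(1/\cosh^2x,\ 1/\cos^2y)$.

In both cases, then, $D=\{\rho<0\}$ for a smooth function $\rho$ with positive definite Hessian on a convex neighbourhood of $\overline D$. So $D$ is strongly convex.

By Taylor's formula there is $\kappa_0>0$ such that
$$\langle\nabla\rho(w_0),\,w_0-w\rangle\ge\kappa_0|w_0-w|^2\qquad(w_0\in\partial D,\ w\in D).$$
At $w_0=F(z)$ with $|z|=1$, both $\nabla\rho(w_0)$ and $zF'(z)$ are nonzero outward normals. Dividing by the bounded positive quantity $|\nabla\rho(w_0)|\,|F'(z)|$, we obtain a constant $\kappa>0$ with
$$\operatorname{Re}\frac{F(z)-w}{zF'(z)}\ge\kappa\,|F(z)-w|^2\qquad(|z|=1,\ w\in D). \tag{4}$$

**Extremality and uniqueness.** Let $f$ be admissible. After precomposing with a rotation or reflection, we may assume that $f_{\bar z}(0)=0$ and $f_z(0)=\|df_0\|$.

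On the unit circle, $1/(zF'(z))=\bar z+a+\lambda z$. For any $g$ harmonic near $\overline{\mathbb D}$, the mean of $(\bar z+a+\lambda z)g(z)$ over that circle is
$$g_z(0)+a\,g(0)+\lambda\,g_{\bar z}(0).$$
For $g(z)=F(z)-f(rz)$ with $0<r<1$, this equals $1-r\|df_0\|$. So putting $w=f(rz)$ in (4) and averaging gives
$$1-r\|df_0\|\ \ge\ \frac{\kappa}{2\pi}\int_0^{2\pi}\bigl|F(e^{it})-f(re^{it})\bigr|^2\,dt .$$
Letting $r\to1$ shows that $\|df_0\|\le1$.

If $\|df_0\|=1$, the integral tends to $0$. By the Poisson formula, $F(z)-f(rz)\to0$ for each $z\in\mathbb D$, and so $f=F$. Undoing the normalisation gives the maps $F(e^{i\theta}z)$ and $F(e^{i\theta}\bar z)$. All of them are admissible and have differential of norm $1$ at the origin. This proves (a). $\blacksquare$

When $\alpha\neq\beta$, the map $F$ is not Möbius, so $D$ is not a disc. This recovers the negative answer in [4] to the question of [3].

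## 5. All convex domains and all base points

The proof of Theorem 1 is complete. It has the following further consequence.

**Corollary 4.** *For a convex domain $D\ne\mathbb C$, bounded or not, the following are equivalent.*

1. *$(D,p)$ is exceptional for some $p\in D$.*
2. *$(D,p)$ is exceptional for every $p\in D$.*
3. *For some (equivalently, every) biholomorphic map $\Phi:\mathbb D\to D$, the function $1/\Phi'$ is a polynomial of degree at most two.*
4. *Up to a complex affine map, $D$ is a disc, a half-plane, a strip, an oval $\Omega_k$ with $k>1$, or the domain $\Gamma=\{x+iy:|y|<\pi/2,\ e^x<\cos y\}$.*

*Proof.* Let $q$ be a polynomial of degree at most two, and let $T(z)=(Az+B)/(Cz+E)$ be a Möbius map. Then
$$\frac{q(T(z))}{T'(z)}=\frac{(Cz+E)^2\,q(T(z))}{AE-BC} \tag{5}$$
is again a polynomial of degree at most two. Taking $T$ to be an automorphism of $\mathbb D$ shows that "some" and "every" agree in condition 3.

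The implication 2 ⇒ 1 is trivial. After an affine normalisation, 1 ⇒ 3 is Proposition 3.

*3 ⇒ 2.* Given $p$, choose $\Phi$ with $\Phi(0)=p$, and normalise so that $p=0$ and $\Phi'(0)=1$. Put $q=1/\Phi'$. Let $f$ be admissible and let $0<r<1$. The compact set $f(r\overline{\mathbb D})$ lies in $\Phi(s\mathbb D)$ for some $s<1$. The map $\Phi(sz)$ has derivative $s/q(sz)$, and $q(sz)$ has no zeros on $\overline{\mathbb D}$. Theorem 1(a), applied to $f(rz)$, gives $r\|df_0\|\le s<1$. Let $r\to1$.

*3 ⇒ 4.* We may assume that $\Phi$ is given by (2) with $|\alpha|\le|\beta|\le1$. If $\alpha=\beta$, then $D$ is a disc or a half-plane. Otherwise $(\alpha-\beta)D=\log U$, where $U$ is the image of $\mathbb D$ under $(1-\beta z)/(1-\alpha z)$. There are three cases.

- If $|\beta|<1$, then $\log U$ is a translate of some $\Omega_k$, as in Section 4.
- If $|\alpha|<|\beta|=1$, then $U$ is a multiple of the disc $\{|\zeta|^2<\operatorname{Re}\zeta\}$, so $\log U$ is a translate of $\Gamma$.
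- If $|\alpha|=|\beta|=1$, then $U$ is a half-plane with $0$ on its boundary, so $\log U$ is a strip.

*4 ⇒ 3.* Up to a complex affine map, each listed domain has a Riemann map $T$ or $\log T$ with $T$ Möbius. Both $1/T'$ and $T/T'$ are polynomials of degree at most two, by (5). $\square$

**Remark.** The curves $\partial\Omega_k$ are the Angenent ovals, and $\partial\Gamma$ is the Grim Reaper. Together with lines and circles, these are exactly the curves that occur in convex ancient solutions of curve shortening flow [1].
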